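\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand{\un}{\mathbf{1}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\sc\Large Sharp Fluctuation Analysis of Adaptive Multilevel\\[2mm]
Splitting with General Markov Kernels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Adaptive Multilevel Splitting estimates the probability of a rare
event by driving $N$ particles through levels chosen as empirical quantiles.
C\'erou and Guyader proved a central limit theorem for this algorithm in
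$\R^d$, under smoothness conditions on the score function and on the Markov
kernels. We remove these conditions and establish a Berry--Esseen bound of
the optimal order $N^{-1/2}$. Its constant depends neither on the state
space, nor on the score, nor on the reversible proposal kernel. We also prove
that the variance can be estimated from a single run, as Du and Guyader
expected. Finally, we obtain a central limit theorem for the last particle
version of the algorithm, also known as Nested Sampling, with arbitrary
invariant kernels in place of exact conditional sampling.
\end{abstract}

\section{Introduction}

Splitting methods go back to Kahn and Harris \cite{kahn}. Let $X$ be a random
element with law $\eta$, let $S$ be a real score function, and suppose that
$P=\P(S(X)\geq L^\star)$ is too small for crude Monte Carlo. Adaptive
Multilevel Splitting, or Subset Simulation \cite{ab,cdfg}, keeps the best
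fraction $\alpha$ of a population of $N$ particles and clones them. It then
moves the clones with a Markov Chain Monte Carlo (MCMC) kernel confined above
the current level, and repeats until $L^\star$ is reached. The analysis is
delicate because both the selection and the kernels depend discontinuously on
an empirical quantile. In particular, the results of Beskos, Jasra, Kantas
and Thi\'ery \cite{bjkt} on smooth adaptive schemes do not apply.
\medskip

The reference result is due to C\'erou and Guyader \cite[Theorem 3.2]{cg}.
The estimator is asymptotically Gaussian, with the variance of the algorithm
that uses the true quantiles as levels. They assume that $\eta$ has a density
on $\R^d$, that $S$ is Lipschitz with almost everywhere nonzero gradient, and
that $S(X)$ has a continuous positive density at the limiting levels. The
proposal kernels must have densities, apart from a Metropolis rejection term,
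and certain surface integrals of these densities must be square integrable
and continuous in the level. This leaves out componentwise updates, function
spaces and discontinuous scores, and no rate is given.
\medskip

Later works have addressed neighbouring questions. C\'erou, Delyon, Guyader
and Rousset \cite{cdgr} proved asymptotic normality in the dynamic setting,
where the particles are paths of a diffusion and no MCMC step is involved.
Du and Guyader \cite{dg} extended the variance estimator of Lee and Whiteley
\cite{lw} (see also Chan and Lai \cite{cl}) to smooth adaptive schemes. They
point out that splitting is outside their assumptions, and they expect the
estimator to remain valid for it. For non-adaptive particle models, a
Berry--Esseen theorem had been obtained by Del Moral and Tindel \cite{dt}.
\medskip

At the other end of the range of $\alpha$, one replaces only the worst
particle. This is the last particle method of Guyader, Hengartner and
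Matzner-L\o ber \cite{ghm}, and also Skilling's Nested Sampling
\cite{skilling}. Its fluctuations are known in the idealized case, where each
new particle is an exact and independent conditional draw \cite{cr,ghm,bgt}.
With MCMC moves, even consistency is recorded as an open problem in Section 3
of the 2018 preprint version of \cite{salomone}. That paper proves
convergence for Sequential Monte Carlo reformulations of the method instead.
\medskip

In the present article, the only assumption on $\eta$ and $S$ is that $S(X)$
has no atom. We prove three results, all new to the best of our knowledge.
\begin{enumerate}
\item The theorem of \cite{cg} holds for every reversible proposal kernel,
with any fixed number of moves per level, and with an error of order
$N^{-1/2}$ in Kolmogorov distance. This order is optimal.
\item The genealogical variance estimator is consistent. The resulting
confidence intervals have a coverage error $O(N^{-1/2}\log N)$.
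\item The last particle method, stopped at a fixed level, satisfies a central
limit theorem for every measurable family of invariant kernels. No mixing is
needed, so one MCMC step per replacement is enough.
\end{enumerate}

The proofs do not follow \cite{cg}. For the first two results, we view the
particle system as a conditioned branching process and remove the few
families that determine the levels. The remaining families are independent,
and a local limit theorem applies. For the third one, we trace back the
particles on which a given trajectory depends.
\medskip

Section \ref{s2} presents the algorithms and Section \ref{s3} the results.
Section \ref{s4} discusses the assumptions. The theorems are proved in
Section \ref{s5} from four propositions, which are established in Section
\ref{s6}.

\section{Multilevel splitting techniques}\label{s2}

\subsection{Framework and notation}

Let $\eta$ be a probability measure on a standard Borel space, and let $S$ be
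a real measurable function on it. Throughout the paper,
\[F(\ell)=\eta(S\leq\ell)\quad\mbox{is assumed to be continuous.}\]
We set $\bar F=1-F$, ${\cal A}_\ell=\{S\geq\ell\}$ and
$G_\ell=\un_{{\cal A}_\ell}$. When $\bar F(\ell)>0$, we set
$\pi_\ell=\eta(\cdot\,|\,{\cal A}_\ell)$. For $0<u<1$, let
$L(u)=F^{-1}(1-u)$. Under $\eta$, the variable $\bar F(S)$ is uniform and
$S=L(\bar F(S))$ almost surely. We fix $L^\star$ with
$P=\bar F(L^\star)\in(0,1)$ and write $G_\star=G_{L^\star}$. Test functions
are bounded and measurable, $\|\cdot\|$ is their supremum norm, and $\V_\mu$
is the variance under $\mu$.
\medskip

A family $(M_\ell)_{\ell\in\R}$ is called \emph{admissible} if $M_\ell$ is a
Markov kernel on ${\cal A}_\ell$, jointly measurable in $\ell$ and in the
starting point, and if $Q_\ell(x,dy)=G_\ell(x)M_\ell(x,dy)$ satisfies
\begin{equation}\label{inv}
\eta(Q_\ell\varphi)=\eta(G_\ell\varphi)\quad\mbox{for all $\ell$ and $\varphi$.}
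\end{equation}
This means that $M_\ell$ leaves $\pi_\ell$ invariant. The kernels used in
\cite{cg} are the truncations of an $\eta$-reversible kernel $K$,
\begin{equation}\label{trunc}
M_\ell(x,dy)=K(x,dy)G_\ell(y)+K(x,{\cal A}_\ell^c)\,\delta_x(dy).
\end{equation}
They are admissible by detailed balance.

\subsection{The adaptive method}\label{s22}

Fix $\alpha\in(0,1)$ and admissible families $(M_{p,\ell})_\ell$, $p\geq1$.
As in \cite{cg}, we suppose that $P=r\alpha^n$ with $\alpha<r<1$. We take
$n\geq1$, since $n=0$ is crude Monte Carlo. Let $m=\lceil N\alpha\rceil$,
with $N$ large enough that $m<N$. Generation $0$ is an i.i.d.\ sample
$X_0^1,\dots,X_0^N$ from $\eta$. Generation $p+1$ is obtained from generation
$p$ as follows.
\begin{enumerate}
\item Give each particle an independent uniform mark, and order the pairs
(score, mark) lexicographically. The $m$ largest particles \emph{survive}.
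The next one is called the \emph{pivot}, and its score is $L_p^N$.
\item Each of the $N$ new particles independently chooses a uniform parent
$x$ among the survivors, and is drawn from $M_{p+1,L_p^N}(x,\cdot)$.
\end{enumerate}
This is the algorithm of \cite{cg}. Let $\eta_p^N$ be the empirical measure
of generation $p$, and let $\hat n$ be the first $p$ such that
$L_p^N\geq L^\star$. For $f=fG_\star$, the estimates of $E=\eta(f)$, of $P$
and of the conditional expectation $E/P$ are
\[\hat E=\alpha^{\hat n}\eta_{\hat n}^N(f),\qquad
\hat P=\alpha^{\hat n}\eta_{\hat n}^N(G_\star),\qquad \hat E/\hat P.\]
They are set to $0$ if $\hat n=\infty$.
\medskip

The limiting objects are $L_p=L(\alpha^{p+1})$ with $L_{-1}=-\infty$,
$\eta_p=\pi_{L_{p-1}}$, and $Q_p=Q_{p,L_{p-1}}$. The functions
$f_p=\alpha^{p-n}Q_{p+1}\cdots Q_nf$ satisfy $\eta_p(f_p)=\eta_n(f)$, and the
variance functional of \cite{cg} is
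\[\Gamma(f)=\sum_{p=0}^n\big(\eta_p(f_p^2)-\eta_n(f)^2\big).\]
Every term is nonnegative. Since $\eta_n(G_\star)=r$, the last term and the
Cauchy--Schwarz inequality give $\Gamma(f)\geq(1-r)\eta_n(f^2)$.
\medskip

To estimate $\Gamma(f)$, let $Y_i$ be the sum of $f$ over the descendants of
$X_0^i$ in generation $n$, and set
\[\hat\Gamma(f)=\frac1N\sum_{i=1}^NY_i^2-(n+1)\,\eta_n^N(f)^2 .\]
Up to a factor $1+O(1/N)$ in each term, this is the estimator of \cite{lw}.
In practice it is computed with $\hat n$ in place of $n$.

\subsection{The last particle method}\label{s23}

Here we take a single admissible family $(M_\ell)$ and any bounded $f$, which
need not vanish below $L^\star$. We adopt two conventions. A move of $M_\ell$
that lands exactly on $\{S=\ell\}$ is rejected, and
$M_\ell(x,\cdot)=\delta_x$ when $S(x)\leq\ell$. As $\eta(S=\ell)=0$, they do
not affect (\ref{inv}).
\medskip

Start from $N$ i.i.d.\ particles with law $\eta$, with $w=1$ and
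$\tilde E=0$, and repeat the following steps.
\begin{enumerate}
\item Let $\ell$ be the smallest score. If $\ell\geq L^\star$, add $wf(x)/N$
to $\tilde E$ for every particle $x$, and stop.
\item Otherwise, add $wf(x)/N$ to $\tilde E$ for each of the $k$ particles
$x$ with score $\ell$. Then multiply $w$ by $1-k/N$.
\item Replace each of these $k$ particles, independently, by a draw from
$M_\ell(y,\cdot)$, where $y$ is uniform among the $N-k$ other particles.
\end{enumerate}
If $k=N$ at some iteration, or if the loop never stops, we set $\tilde E=0$.
Ties do occur, because of rejected moves, and they are handled as in
\cite{bgglr}. Without ties, $f=G_\star$ gives the estimator $(1-1/N)^J$ of
\cite{ghm}, where $J$ is the number of replacements. When $\eta$ is a prior
and $f=S$ is a bounded likelihood, $\tilde E$ is the Nested Sampling estimate
of the evidence, with prior volumes $(1-1/N)^j$ and with the final live
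points included.

\section{Fluctuation analysis}\label{s3}

\subsection{Adaptive Multilevel Splitting}

We say that an admissible family is \emph{$\lambda$-Lipschitz} if, for all
$\ell$, $\ell'$ and $\varphi$,
\[\eta(|Q_\ell\varphi-Q_{\ell'}\varphi|)\leq
\lambda\,|F(\ell)-F(\ell')|\,\|\varphi\|.\]

\noindent\textbf{Assumption $[{\cal L}]$.} The families $(M_{p,\ell})_\ell$,
$1\leq p\leq n$, are $\lambda$-Lipschitz.
\medskip

\noindent\textbf{Assumption $[{\cal C}]$.} For $1\leq p\leq n$ and every
$\varphi$, we have $\eta(|Q_{p,\ell}\varphi-Q_p\varphi|)\to0$ as
$F(\ell)\to F(L_{p-1})$.
\medskip

Clearly $[{\cal L}]$ implies $[{\cal C}]$. By Proposition \ref{lip} below,
\emph{the kernels (\ref{trunc}) always satisfy $[{\cal L}]$ with
$\lambda=3$}. For the algorithm of \cite{cg}, our main result therefore
requires nothing beyond the continuity of $F$. We denote by $\Phi$ the
standard normal distribution function.

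\begin{theo}\label{th1}
Let $f$ be bounded, with $f=fG_\star$.
\begin{enumerate}
\item[$(i)$] Under $[{\cal C}]$, we have $\P(\hat n\neq n)\to0$,
$\hat\Gamma(f)\to\Gamma(f)$ in probability, and
\[\sqrt N\big(\eta_n^N(f)-\eta_n(f)\big)
\xrightarrow[N\to\infty]{\cal D}{\cal N}(0,\Gamma(f)).\]
\item[$(ii)$] Under $[{\cal L}]$, suppose that $\|f\|\leq1$ and
$\eta_n(f^2)\geq\gamma>0$. There is a constant $C$, depending only on
$(\alpha,n,r,\gamma,\lambda)$, such that $\P(\hat n\neq n)\leq C/\sqrt N$ and
\begin{align}
\sup_{y\in\R}\Big|\P\Big(\sqrt N(\eta_n^N(f)-\eta_n(f))\leq
y\,\Gamma(f)^{1/2}\Big)-\Phi(y)\Big|&\leq\frac C{\sqrt N},\label{be}\\
\sup_{y\in\R}\Big|\P\Big(\sqrt N(\eta_n^N(f)-\eta_n(f))\leq
y\,|\hat\Gamma(f)|^{1/2}\Big)-\Phi(y)\Big|&\leq\frac{C\log N}{\sqrt N}.\label{stud}
\end{align}
\end{enumerate}
\end{theo}

The consequences for the three estimates are as follows.

\begin{cor}\label{cor1}
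Set $g=G_\star(f-E/P)/r$. Under $[{\cal C}]$, the variables
\[\sqrt N(\hat E-E),\qquad\sqrt N(\hat P-P),\qquad\sqrt N(\hat E/\hat P-E/P)\]
converge in law to centered Gaussian variables with variances
$\alpha^{2n}\Gamma(f)$, $\alpha^{2n}\Gamma(G_\star)$ and $\Gamma(g)$. Under
$[{\cal L}]$, the Kolmogorov distance to the limit is $O(N^{-1/2})$ whenever
the limiting variance is positive.
\end{cor}

For $\hat P$ and the kernels (\ref{trunc}), the constant depends on $\alpha$
and $P$ only. We have not tried to track its growth as $P\to0$.

\subsection{The last particle method}

Let $\Lambda(ds)=F(ds)/\bar F(s)$ on $(-\infty,L^\star)$. This measure has no
atom, its mass is $-\log P$, and
$\bar F(\ell)=e^{-\Lambda((-\infty,\ell))}$. For
$-\infty\leq\ell\leq L^\star$, let $s_1<\dots<s_j$ be the points of a Poisson
process with intensity $\Lambda$ on $(\ell,L^\star)$, and set
\[h_\ell=\E[M_{s_1}\cdots M_{s_j}f].\]

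\begin{theo}\label{th2}
For every admissible family and every bounded $f$,
\[\sqrt N\big(\tilde E-\eta(f)\big)\xrightarrow[N\to\infty]{\cal D}
{\cal N}(0,\sigma^2(f)),\]
where
\[\sigma^2(f)=\V_\eta(h_{-\infty})+
\int_{-\infty}^{L^\star}\bar F(\ell)^2\,\V_{\pi_\ell}(h_\ell)\,\Lambda(d\ell).\]
\end{theo}

No continuity in $\ell$ is required here, and we claim no rate. The stopping
level is deterministic, and kernels tuned on the current population are not
covered.

\subsection{Comparison with the fixed-levels and idealized methods}

As shown in \cite{cg}, $\alpha^{2n}\Gamma(f)$ is the asymptotic variance of
the method with fixed levels $L_0,\dots,L_{n-1}$. By (\ref{be}), adaptation
also preserves the order $N^{-1/2}$ known for non-adaptive models \cite{dt}.
This order cannot be improved, whatever the kernels. Indeed,
$N\eta_n^N(G_\star)$ is an integer. For $f=G_\star$, the probability in
(\ref{be}) is thus constant on an interval of length $(N\Gamma(f))^{-1/2}$
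whose closure contains $0$.
\medskip

In Theorem \ref{th2}, take $f=G_\star$ and the ideal kernels
$M_\ell(x,\cdot)=\pi_\ell$. With $a=\Lambda((\ell,L^\star))$ and
$\epsilon=\log(\bar F(\ell)/\bar F(S))$, conditioning on $s_1$ gives
$h_\ell=e^{-a}(\epsilon\wedge a+\un_{\epsilon\geq a})$, $\pi_\ell$-almost
surely. Under $\pi_\ell$, the variable $\epsilon$ is standard exponential, so
the bracket has variance $1-e^{-a}$. Integrating, we recover the value
$-P^2\log P$ of \cite{ghm}.
\medskip

For general kernels, each $M_s$ with $s>\ell$ preserves $\pi_\ell$. Hence
\[\bar F(\ell)\V_{\pi_\ell}(h_\ell)\leq\bar F(\ell)\V_{\pi_\ell}(f)\leq\V_\eta(f),\]
and $\sigma^2(f)\leq2\V_\eta(f)$. A poor kernel thus costs at most twice the
variance of crude Monte Carlo, as in the dynamic setting of \cite{cdgr}.

\section{Discussion on Assumptions $[{\cal L}]$ and $[{\cal C}]$}\label{s4}

\subsection{Examples}

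\begin{pro}\label{lip}
The following families are $3$-Lipschitz:
\begin{enumerate}
\item[$(i)$] the truncations (\ref{trunc}) of any $\eta$-reversible kernel $K$;
\item[$(ii)$] the Gibbs updates
$M_\ell\varphi=\eta(G_\ell\varphi|{\cal T})/\eta(G_\ell|{\cal T})$, for any
sub-$\sigma$-field ${\cal T}$ (with no move where the denominator vanishes).
\end{enumerate}
Moreover, if $(M_\ell)$ is $\lambda$-Lipschitz and $(M'_\ell)$ is
$\lambda'$-Lipschitz, then $(M_\ell M'_\ell)$ is
$(\lambda+\lambda')$-Lipschitz.
\end{pro}

\noindent{\bf Proof}\quad Let $\ell'<\ell$,
$D={\cal A}_{\ell'}\setminus{\cal A}_\ell$ and $\|\varphi\|\leq1$. The
function $|Q_\ell\varphi-Q_{\ell'}\varphi|$ vanishes outside
${\cal A}_{\ell'}$ and is at most $1$ on $D$. On ${\cal A}_\ell$, in case
$(i)$, it equals
\[\Big|\int_DK(x,dy)(\varphi(y)-\varphi(x))\Big|\leq2K(x,D),\]
and $\eta K=\eta$. In case $(ii)$, it is at most
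$2\eta(D|{\cal T})/\eta({\cal A}_{\ell'}|{\cal T})$ almost everywhere on
${\cal A}_\ell$. In both cases, its integral over ${\cal A}_\ell$ is at most
$2\eta(D)$. For the last point, we have
$G_\ell M_\ell M'_\ell=Q_\ell Q'_\ell$. Both factors contract the supremum
norm and, by (\ref{inv}), the $L^1(\eta)$ norm. \fin

This covers the componentwise Metropolis algorithm of \cite{ab}, Hamiltonian
proposals, autoregressive proposals for Gaussian measures on function spaces,
and systematic scan Gibbs samplers, each iterated any fixed number of times.

\subsection{Admissibility alone is not sufficient}

Take $n=1$ and $f=G_\star$. Let $M_{1,\ell}$ be the ideal kernel when
$0<\bar F(\ell)\leq\alpha$, and the identity otherwise. The variable
$\sqrt N(\bar F(L_0^N)-\alpha)$ converges in law to
$\xi\sim{\cal N}(0,\alpha(1-\alpha))$. Given $L_0^N$, the survivors are
i.i.d.\ with law $\pi_{L_0^N}$. Hence $\sqrt N(\eta_1^N(f)-r)$ converges in
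law to
\[-r\xi/\alpha+\big(r(1-r)(1+\alpha^{-1}\un_{\xi>0})\big)^{1/2}\zeta,\]
where $\zeta$ is an independent standard Gaussian variable. This limit is
centered and has a nonzero third moment, so it is not Gaussian. Thus
$[{\cal C}]$ cannot simply be dropped from Theorem \ref{th1}.

\section{Proofs}\label{s5}

\subsection{Some preliminary notation}\label{s51}

In everything related to Theorem \ref{th1}, we assume that $\|f\|\leq1$ and
$\eta_n(f^2)\geq\gamma>0$, unless stated otherwise. The positive constants
$c$ and $C$, and those in $O(\cdot)$, may change from line to line. They
depend only on $(\alpha,n,r,\gamma)$, and on $\lambda$ when $[{\cal L}]$ is
used. We may suppose that $N$ exceeds such a constant. Set $d=2n+1$ and
$\rho=N/m$, so that $0\leq\alpha^{-1}-\rho\leq C/N$.
\medskip

A \emph{seed} consists of three independent ingredients: a Galton--Watson
tree $\tau$ with Poisson$(\rho)$ offspring, cut at depth $n$; a root position
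with law $\eta$; and two uniform variables at each vertex. The first one is
the mark, and the second one is used to simulate a move. By induction on the
depth, the number $|\tau|$ of vertices has exponential moments of all orders,
uniformly in $\rho\leq\alpha^{-1}$.
\medskip

A \emph{threshold} is a pair (level, mark). Given thresholds
$\theta_0,\dots,\theta_{n-1}$ with levels $\ell_0\leq\dots\leq\ell_{n-1}$, a
seed grows into a \emph{family} as follows. The root is the particle of
generation $0$. A particle $x$ of generation $p<n$ survives if its pair
(score, mark) exceeds $\theta_p$. In that case its children in $\tau$ become
particles, with positions drawn from $M_{p+1,\ell_p}(x,\cdot)$.
\medskip

Let $Z_p$ be the point measure of generation $p$, let $B_p$ be its number of
survivors, and let $D_p=Z_p(1)-B_p$. We set
\[V=(D_0,B_0,\dots,D_{n-1},B_{n-1},Z_n(1))\in\mathbb Z^d,\quad
Y=Z_n(f),\quad W=(V,Y).\]
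Both $|V|$ and $|Y|$ are at most $|\tau|$. In the algorithm, the
corresponding counts for the whole population are
\[v_N=(N-m,m,\dots,N-m,m,N).\]
For deterministic thresholds, (\ref{inv}) gives by induction, with
$\ell_{-1}=-\infty$,
\begin{equation}\label{mean}
\E[Z_p(\varphi)]=\rho^p\,\eta(G_{\ell_{p-1}}\varphi).
\end{equation}
In particular, almost surely no particle of generation $p$ has score
$\ell_p$. The law of $W$ thus depends on the thresholds only through their
levels.
\medskip

We parametrize the levels by $t=(t_0,\dots,t_{n-1})$, through
\[\ell_p=L(u_p(t)),\qquad u_p(t)=\rho^{-p-1}+\rho^{-p}t_p/\sqrt N.\]
Let ${\cal K}_N=\{t\in\R^n:|t|\leq\delta\sqrt N\}$. With $u_{-1}=1$ and
$u_n=P$, we fix $\delta=\delta(\alpha,n,r)>0$ so small that
\begin{equation}\label{gap}
u_{p-1}(t)-u_p(t)\geq\delta\qquad(0\leq p\leq n,\ t\in{\cal K}_N).
\end{equation}
We write $\E_t$ for the expectation with these levels, and
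$\Sigma_N(t)=\E_t[WW^T]$. We write $\E_*$ and $\Sigma_*$ for the same objects
when $\rho$ is replaced by $\alpha^{-1}$ and $\ell_p=L_p$.
\medskip

By (\ref{mean}), we have $N\E_t[B_p]=m+\sqrt N\,t_p$ and
$N\E_t[Z_p(1)]=N+\rho\sqrt N\,t_{p-1}$, where $t_{-1}=0$. Hence
\begin{equation}\label{drift}
N\E_t[V]=v_N+\sqrt N\,H_\rho t,\qquad\E_t[Y]=\rho^n\eta(f),
\end{equation}
where $H_\rho$ is a linear map with $|H_\rho t|\geq|t|$. We set
$H=H_{1/\alpha}$, so that $H_\rho-H=O(1/N)$.
\medskip

Under $\P_t$, we denote by $({\bf V},{\bf Y},{\bf R})$ the sum of the vectors
$(V,Y,Y^2)$ over a Poisson$(N)$ number of independent families. Finally, in
the algorithm, we define $T\in\R^n$ by $u_p(T)=\bar F(L_p^N)$. We let
${\cal G}$ be the event that $T\in{\cal K}_N$ and that the pivots of
generations $0,\dots,n-1$ have $n$ distinct ancestors in generation $0$.

\subsection{Proof of Theorem \ref{th1}}

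The proof uses three propositions, established in Section \ref{s6}. The first
one is an exact formula for the law of the algorithm on ${\cal G}$. Let
$c_N=e^{-N}N^N/N!$ and $a_N=N^{n/2}c_N^{-(n+1)}$.

\begin{pro}\label{mecke}
Under each $\P_t$, $t\in{\cal K}_N$, one can define $(V',Y',R',\kappa)$,
independent of $({\bf V},{\bf Y},{\bf R})$, with the following properties. We
have $|V'|\leq\kappa$, $|Y'|\leq\kappa$ and $0\leq R'\leq\kappa^2$. For every
$a>0$, $\E_t[e^{a\kappa}]$ is bounded in terms of $(a,\alpha,n)$. For every
bounded measurable $\Psi$,
\[\E\Big[\Psi\Big(T,\sum_iY_i,\sum_iY_i^2\Big)\un_{\cal G}\Big]
=a_N\int_{{\cal K}_N}\E_t\big[\Psi(t,{\bf Y}+Y',{\bf R}+R')
\un_{{\bf V}+V'=v_N}\big]\,dt.\]
\end{pro}

\begin{pro}\label{cov}
For $t\in{\cal K}_N$ and $w\in[-\pi,\pi]^d\times[-1,1]$,
\begin{equation}\label{aper}
\E_t[1-\cos\langle w,W\rangle]\geq c|w|^2.
\end{equation}
The eigenvalues of $\Sigma_N(t)$ and of $\Sigma_*$ lie in $[c,C]$. Under
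$[{\cal C}]$, the quantity $\Delta_N(t)=\|\Sigma_N(t)-\Sigma_*\|$ tends to
$0$ uniformly on bounded sets. Under $[{\cal L}]$, we have
$\Delta_N(t)\leq C(1+|t|)/\sqrt N$.
\end{pro}

Let $\phi_\Sigma(z,y)$ be the centered Gaussian density on $\R^d\times\R$
with covariance $\Sigma$, and set
\[\chi(\Sigma,z,s)=\int e^{isy}\phi_\Sigma(z,y)\,dy,\qquad
{\cal S}_N=\{s\in\mathbb C:|{\rm Re}\,s|\leq\sqrt N,\ |{\rm Im}\,s|\leq1\}.\]

\begin{pro}\label{llt}
Let $t\in{\cal K}_N$, $s\in{\cal S}_N$, $v\in\mathbb Z^d$ and
$z=(v-N\E_t[V])/\sqrt N$. Then
\[\Big|N^{d/2}\,\E_t\big[e^{is({\bf Y}-N\E_t[Y])/\sqrt N}\un_{{\bf V}=v}\big]
-\chi(\Sigma_N(t),z,s)\Big|\leq\frac C{\sqrt N}\,e^{-|z|-c|s|^2}.\]
\end{pro}

\paragraph{Step 1: the characteristic function on ${\cal G}$.}
Set
\[\zeta_N=\sqrt N\big(\eta_n^N(f)-\rho^n\eta(f)\big),\qquad
\psi_N(s)=\E[e^{is\zeta_N}\un_{\cal G}].\]
We use Proposition \ref{mecke}, condition on $(V',Y',\kappa)$, and apply
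Proposition \ref{llt} with $v=v_N-V'$. By (\ref{drift}),
\[z=-H_\rho t-V'/\sqrt N=-Ht+O\big((1+\kappa)/\sqrt N\big).\]
Also $e^{isY'/\sqrt N}=1+O(|s|\kappa e^\kappa/\sqrt N)$.
\medskip

The function $\chi$ is the product of a Gaussian density in $z$ and of a
conditional Gaussian characteristic function. Consider the convex set of
matrices with spectrum in $[c,C]$. On this set, $\chi$ and its first
derivatives in $(\Sigma,z)$ are $O(e^{-|z|-c|s|^2})$ for
$|{\rm Im}\,s|\leq1$. Using $|Ht|\geq|t|$ and the exponential moments of
$\kappa$, we get for $s\in{\cal S}_N$
\begin{multline}\label{point}
N^{d/2}\,\E_t\big[e^{is({\bf Y}+Y'-N\E_t[Y])/\sqrt N}\un_{{\bf V}+V'=v_N}\big]\\
=\chi(\Sigma_*,-Ht,s)+O\big((N^{-1/2}+\Delta_N(t))e^{-|t|-c|s|^2}\big).
\end{multline}
By Stirling's formula, $a_NN^{-d/2}=(2\pi)^{(n+1)/2}+O(1/N)$. Integrating in
$t$ gives
\begin{equation}\label{cf}
\psi_N(s)=(2\pi)^{\frac{n+1}2}\int_{\R^n}\chi(\Sigma_*,-Ht,s)\,dt
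+O(\varepsilon_Ne^{-c|s|^2}),
\end{equation}
where
\[\varepsilon_N=N^{-1/2}+\int_{{\cal K}_N}\Delta_N(t)e^{-|t|}\,dt.\]
By Proposition \ref{cov}, $\varepsilon_N\to0$ under $[{\cal C}]$, and
$\varepsilon_N\leq C/\sqrt N$ under $[{\cal L}]$. Taking $s=0$ in
(\ref{point}) also gives
\begin{equation}\label{dens}
\P({\cal G},\,T\in dt)\leq Ce^{-|t|}\,dt.
\end{equation}

\paragraph{Step 2: the Gaussian integral.}
Set $I_0=Z_0(1)$ and $I_p=Z_p(1)-\alpha^{-1}B_{p-1}$ for $1\leq p\leq n$. The
linear map $V\mapsto(I,B)=(I_0,\dots,I_n,B_0,\dots,B_{n-1})$ has determinant
$\pm1$, and it sends $Ht$ to $(0,t)$. Integrating in $t$ therefore integrates
out the coordinates $B$. The integral in (\ref{cf}) is equal to
$\int e^{isy}\phi(0,y)\,dy$, where $\phi$ is the centered Gaussian density
whose covariance is the matrix of second moments of $(I,Y)$ under $\P_*$.
\medskip

Under $\P_*$, the sequence $(Z_p(f_p))_{0\leq p\leq n}$ is a martingale with
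terminal value $Y$. We have $I_0=1$, and $I_1,\dots,I_n$ are martingale
increments. For $p\geq1$, given the previous generations, $Z_p$ is a Poisson
process whose intensity has expectation $\eta_p$. It follows that
\begin{equation}\label{mom}
\E_*[I_pI_q]=\un_{p=q},\quad\E_*[I_pY]=\eta_p(f_p)=\eta_n(f),\quad
\E_*[Y^2]=\sum_{p=0}^n\eta_p(f_p^2).
\end{equation}
Under $\phi$, the first $n+1$ coordinates are thus standard Gaussian, with
density $(2\pi)^{-(n+1)/2}$ at the origin. Given that they vanish, the last
coordinate is centered, with variance
$\E_*[Y^2]-(n+1)\eta_n(f)^2=\Gamma(f)$. Hence
\begin{equation}\label{cf2}
\psi_N(s)=e^{-\Gamma(f)s^2/2}+O(\varepsilon_Ne^{-c|s|^2}),\qquad s\in{\cal S}_N.
\end{equation}
At $s=0$, this shows that $\P({\cal G}^c)=O(\varepsilon_N)$. No separate
study of the complement of ${\cal G}$ is therefore needed.

\paragraph{Step 3: the Kolmogorov distance.}
Recall that $c\leq\Gamma(f)\leq C$. We may assume that $\varepsilon_N$ is so
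small that $\psi_N(0)\geq1/2$. The entire function
$e_N(s)=\psi_N(s)/\psi_N(0)-e^{-\Gamma(f)s^2/2}$ vanishes at $0$, and it is
$O(\varepsilon_Ne^{-c|s|^2})$ on ${\cal S}_N$. By Schwarz's lemma, it is
$O(\varepsilon_N|s|)$ on the unit disc. Esseen's smoothing inequality
\cite[Section XVI.3]{feller} yields
\[\sup_y\big|\P(\zeta_N\leq y\,\Gamma(f)^{1/2}\,|\,{\cal G})-\Phi(y)\big|
\leq\frac1\pi\int_{-\sqrt N}^{\sqrt N}\frac{|e_N(s)|}{|s|}\,ds+\frac C{\sqrt N}
\leq C\varepsilon_N.\]
Since $\P({\cal G}^c)=O(\varepsilon_N)$ and
$\rho^n\eta(f)=\eta_n(f)+O(1/N)$, this proves the central limit theorem and
(\ref{be}).
\medskip

On ${\cal G}$, (\ref{gap}) gives $L_p^N<L^\star$ for all $p<n$. If moreover
$\eta_n^N(G_\star)>m/N$, then $L_n^N\geq L^\star$, so that $\hat n=n$. Since
$\eta_n(G_\star)=r>\alpha$, the bound just proved, applied to $G_\star$, shows
that $\P(\hat n\neq n)=O(\varepsilon_N)$.

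\paragraph{Step 4: the variance estimator.}
Under $\P_t$, outside an event of probability $CNe^{-\log^2N}$, the variable
$\kappa$ and the sizes of all the trees are at most $\log^2N$. Discarding the
larger trees changes the mean of ${\bf R}$ by $O(1)$. What remains is a
compound Poisson variable with variance $O(N)$ and jumps at most $\log^4N$.
Bernstein's inequality then gives
\[\P_t\big(|{\bf R}+R'-N\E_t[Y^2]|>\sqrt N\log N\big)\leq Ce^{-c\log^2N}.\]
Both $a_N$ and the volume of ${\cal K}_N$ grow polynomially in $N$. By
Proposition \ref{mecke}, outside an event of probability $O(\varepsilon_N)$,
the event ${\cal G}$ occurs and
\[\Big|\frac1N\sum_iY_i^2-\E_*[Y^2]\Big|\leq\frac{\log N}{\sqrt N}+\Delta_N(T).\]
Together with (\ref{dens}), (\ref{mom}) and Step 3, this proves that
$\hat\Gamma(f)\to\Gamma(f)$ in probability under $[{\cal C}]$.
\medskip

Under $[{\cal L}]$, (\ref{dens}) and (\ref{be}) show that $|T|$ and
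$|\zeta_N|$ are at most $\log N$ with probability $1-O(N^{-1/2})$. With such
a probability, we thus have
$|\hat\Gamma(f)/\Gamma(f)-1|\leq C\log N/\sqrt N$. Since
$\sup_y|\Phi((1+a)y)-\Phi(y)|\leq|a|$ for $|a|\leq1/2$, inequality
(\ref{stud}) follows from (\ref{be}).
\medskip

It remains to prove $(i)$ when $\eta_n(f^2)=0$. Then $\Gamma(f)=0$, and
${\bf Y}={\bf R}=0$ almost surely. Proposition \ref{mecke} does not use
$\gamma$, and $\P({\cal G})\to1$ because ${\cal G}$ does not depend on $f$.
The above bound on $\kappa$ shows that $|\sum_iY_i|\leq\log^2N$ and
$\sum_iY_i^2\leq\log^4N$ with probability tending to one, which is enough.
\fin

\subsection{Proof of Corollary \ref{cor1}}

On $\{\hat n=n\}$, we have $\hat E-E=\alpha^n(\eta_n^N(f)-\eta_n(f))$, which
settles the cases of $\hat E$ and $\hat P$. On the same event,
$\hat E/\hat P-E/P=r\,\eta_n^N(g)/\eta_n^N(G_\star)$ with $\eta_n(g)=0$.
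Slutsky's lemma gives the third limit.
\medskip

For its rate, set $g_y=g-yG_\star/(r\sqrt N)$. On $\{\hat n=n\}$,
\[\sqrt N(\hat E/\hat P-E/P)\leq y\iff
\sqrt N\big(\eta_n^N(g_y)-\eta_n(g_y)\big)\leq y.\]
Suppose that $\Gamma(g)>0$, so that $\eta_n(g^2)>0$. For large $N$, the bound
(\ref{be}) applies to a fixed multiple of $g_y$, uniformly in
$|y|\leq\log N$. In this range $\Gamma(g_y)=\Gamma(g)+O(|y|/\sqrt N)$, with
constants now depending on $f$. The probability of the above event is
therefore $\Phi(y\,\Gamma(g)^{-1/2})+O(N^{-1/2})$. Monotonicity in $y$
extends this estimate to $|y|>\log N$. \fin

\subsection{Proof of Theorem \ref{th2}}\label{s54}

Here and in Section \ref{s64}, $\Ot(b_N)$ stands for $O(b_N\log^jN)$ for some
fixed $j$, and $\Ot_P$ is the analogue in probability. Constants may depend
on $P$ and $\|f\|$.
\medskip

A \emph{trajectory} is a sequence $\xi=(x_0,\dots,x_j)$ with strictly
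increasing scores, of which only the last one is at least $L^\star$. For
$\ell\leq L^\star$, let $X_\ell(\xi)$ be its first entry with score at least
$\ell$. Let $J(\xi)=\sum_{a<j}\delta_{S(x_a)}$ be the point measure of its
replacement levels.
\medskip

We denote by $\bP$ the law of the ideal trajectory, for which $x_0\sim\eta$
and $x_{a+1}\sim\pi_{S(x_a)}$. Under $\bP$, the variables
$-\log\bar F(S(x_a))$ are the partial sums of independent standard
exponential variables. Hence $J$ is a Poisson process with intensity
$\Lambda$, and $X_\ell\sim\pi_\ell$. The next proposition compares the true
trajectories with ideal ones.

\begin{pro}\label{chaos}
There is $K_N=O(\log^4N)$ for which the following holds. The algorithm can be
constructed together with exchangeable variables $\xi^1,\dots,\xi^N$. Each of
them is either a trajectory with at most $K_N$ replacements or a cemetery
symbol $\dagger$, and:
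\begin{enumerate}
\item[$(a)$] The event $\Omega_N$ that no $\xi^i$ equals $\dagger$ has
probability $1-\Ot(1/N)$. On $\Omega_N$, the algorithm stops at step 1, and
$\xi^i$ is the sequence of positions of particle $i$.
\item[$(b)$] For fixed $k$, the law of $(\xi^1,\dots,\xi^k)$ is within
$\Ot(1/N)$ of $\bP^{\otimes k}$ in total variation.
\item[$(c)$] Let $\Psi$ be a function of four trajectories with
$|\Psi|\leq1$, extended by $0$ when an argument is $\dagger$. If its
$\bP$-integral in any one variable vanishes identically, then
$\E[\Psi(\xi^1,\dots,\xi^4)]=\Ot(N^{-2})$, uniformly in $\Psi$.
\end{enumerate}
\end{pro}

From now on we work on $\Omega_N$, and we set
\[\mu_\ell=\frac1N\sum_i\delta_{X_\ell(\xi^i)},\qquad
\Lambda^N=\frac1N\sum_iJ(\xi^i),\qquad
w_\ell=\prod_{s<\ell}\big(1-\Lambda^N(\{s\})\big).\]
Thus $\mu_\ell$ and $w_\ell$ are the population and the weight just before
level $\ell$ is treated. Integrals in $\ell$ are over $(-\infty,L^\star)$.

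\paragraph{Step 1: a martingale decomposition.}
The decomposition is in the spirit of the Fleming--Viot analysis behind
\cite{cdgr}, but a remainder term appears here. Conditioning on $s_1$ in the
definition of $h_\ell$ gives
$\bar F(\ell)h_\ell=Pf+\int_\ell^{L^\star}M_sh_s\,F(ds)$. Integrating by
parts, we get
\[h_\ell=f+\int_\ell^{L^\star}g_s\,\Lambda(ds),\qquad g_s=M_sh_s-h_s.\]
By invariance, $\pi_\ell(g_\ell)=0$ and $\eta(h_{-\infty})=\eta(f)$. On
$\{S\leq\ell\}$, we have $h_\ell=f$ and $g_\ell=0$.
\medskip

Let ${\cal U}_\ell$ be the amount added to $\tilde E$ before level $\ell$,
plus $w_\ell\mu_\ell(h_\ell)$. It starts from $\mu_{-\infty}(h_{-\infty})$
and ends at $\tilde E$. Between iterations,
$d{\cal U}_\ell=-w_\ell\mu_\ell(g_\ell)\Lambda(d\ell)$. At an iteration with
level $\ell$ and $k$ replacements, its jump is
\[\frac{w_\ell(1-k/N)}N\sum_{x\ {\rm new}}h_\ell(x)
-\frac{w_\ell\,k}{N^2}\sum_{y\ {\rm kept}}h_\ell(y).\]
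Each new particle has conditional law
$\nu_\ell=(N-k)^{-1}\sum_{y\ {\rm kept}}M_\ell(y,\cdot)$. The conditional
mean of the jump is therefore $w_\ell\mu_\ell(g_\ell)k/N$. We obtain the
exact identity
\begin{equation}\label{dec}
\tilde E-\eta(f)={\cal M}^N+{\cal R}^N,\qquad
{\cal R}^N=\int w_\ell\,\mu_\ell(g_\ell)\,(\Lambda^N-\Lambda)(d\ell).
\end{equation}
Here ${\cal M}^N$ is the sum of the terms $(h_{-\infty}(x)-\eta(f))/N$ over
the initial particles, and of the terms
$w_\ell(1-k/N)(h_\ell(x)-\nu_\ell(h_\ell))/N$ over the new particles. These
terms are martingale increments for the filtration of the successive draws.
We stop this sum after $NK_N$ new particles, which defines it on the whole
probability space and changes nothing on $\Omega_N$.

\paragraph{Step 2: first order estimates.}
Define the signed measure
\[\bar J(\xi,d\ell)=\un_{J(\xi,(-\infty,\ell))\leq K_N}\,
\big(J(\xi,d\ell)-\Lambda(d\ell)\big).\]
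Its total variation is $\Ot(1)$. It is centered under $\bP$, because the
indicator is predictable. On $\Omega_N$, we have
$\Lambda^N=\Lambda+N^{-1}\sum_i\bar J(\xi^i)$, and we use this expression in
all the expansions below.
\medskip

Consider a V-statistic
${\cal V}=N^{-k}\sum_{i_1,\dots,i_k}\Psi(\xi^{i_1},\dots,\xi^{i_k})$ with $k$
fixed and $\|\Psi\|=\Ot(1)$. The terms with a repeated index contribute
$\Ot(1/N)$, so $(a)$ and $(b)$ give
\begin{equation}\label{vstat}
\E[{\cal V}\un_{\Omega_N}]=\bP^{\otimes k}(\Psi)+\Ot(1/N).
\end{equation}
Applying this to ${\cal V}^2$ as well shows that
${\cal V}-\bP^{\otimes k}(\Psi)\to0$ in probability.
\medskip

The three nonnegative quantities
\begin{equation}\label{three}
\sum_s\Lambda^N(\{s\})^2,\quad
\big((\Lambda^N-\Lambda)((-\infty,\ell))\big)^2,\quad
\int\mu_s(g_s)^2\,(\Lambda^N+\Lambda)(ds)
\end{equation}
are V-statistics with $\bP^{\otimes k}(\Psi)=0$. Indeed, two independent
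Poisson processes with intensity $\Lambda$ have no common point, $\bar J$ is
centered, and $\pi_s(g_s)=0$. Their expectations on $\Omega_N$ are therefore
$\Ot(1/N)$, uniformly in $\ell$.
\medskip

Cut $(-\infty,L^\star)$ into $\lceil N^{1/4}\rceil$ intervals of equal
$\Lambda$-mass. The second bound at the endpoints and monotonicity give
$\sup_\ell|(\Lambda^N-\Lambda)((-\infty,\ell))|=\Ot_P(N^{-1/4})$. For numbers
$a_j\in[0,1]$, we have $|\prod_j(1-a_j)-e^{-\sum_ja_j}|\leq\sum_ja_j^2$. The
first bound thus yields
\begin{equation}\label{w}
\sup_\ell|w_\ell-\bar F(\ell)|=\Ot_P(N^{-1/4}).
\end{equation}

\paragraph{Step 3: the remainder.}
By (\ref{w}), the third bound in (\ref{three}) and the Cauchy--Schwarz
inequality, replacing $w_\ell$ with $\bar F(\ell)$ in ${\cal R}^N$ costs
$\Ot_P(N^{-3/4})$. After this replacement, ${\cal R}^N$ becomes
\[\frac1{N^2}\sum_{i,j}\Theta(\xi^i,\xi^j),\qquad
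\Theta(\xi,\xi')=\int\bar F(\ell)\,g_\ell(X_\ell(\xi'))\,\bar J(\xi,d\ell).\]
The function $\Theta$ is $\Ot(1)$, and its $\bP$-integral in either variable
vanishes identically. Extend it by $0$ at $\dagger$, and expand the second
moment of the double sum.
\begin{itemize}
\item Each term with four distinct indices is $\Ot(N^{-2})$, by $(c)$.
\item There are $O(N^3)$ terms with three distinct indices. In each of them
some index occurs only once, so the term is $\Ot(1/N)$ by $(b)$.
\item The remaining $O(N^2)$ terms are $\Ot(1)$.
\end{itemize}
The second moment of the normalized sum is therefore $\Ot(N^{-2})$, and
$\sqrt N\,{\cal R}^N\to0$ in probability.

\paragraph{Step 4: the martingale.}
The increments of $\sqrt N{\cal M}^N$ are bounded by $2\|f\|/\sqrt N$. On
$\Omega_N$, the sum of their conditional variances is
\[\V_\eta(h_{-\infty})+\int w_\ell^2\big(1-\Lambda^N(\{\ell\})\big)^2\,
\V_{\nu_\ell}(h_\ell)\,\Lambda^N(d\ell).\]
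The total variation distance between $\nu_\ell$ and $\mu_\ell M_\ell$ is at
most $\Lambda^N(\{\ell\})$. By (\ref{three}) and (\ref{w}), the integral is
equal, up to $o_P(1)$, to
\[\int\bar F(\ell)^2\big(\mu_\ell(M_\ell(h_\ell^2))-\mu_\ell(M_\ell h_\ell)^2\big)\,
\Lambda^N(d\ell).\]
This is a V-statistic of order three. Since $\pi_\ell M_\ell=\pi_\ell$, it
converges in probability to
$\int\bar F(\ell)^2\V_{\pi_\ell}(h_\ell)\Lambda(d\ell)$.
\medskip

A martingale array is asymptotically ${\cal N}(0,\sigma^2)$ when its
increments tend to zero uniformly and the sum of its conditional variances
tends in probability to a constant $\sigma^2$ \cite[Corollary 3.1 and the
remarks following it]{hh}. This applies to $\sqrt N{\cal M}^N$ with
$\sigma^2=\sigma^2(f)$, and (\ref{dec}) concludes the proof. \fin

\section{Technical results}\label{s6}

\subsection{Proof of Proposition \ref{mecke}}

Writing multinomial variables as conditioned Poisson variables, and treating
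the conditioning by Fourier inversion, is a classical device (see Holst
\cite{holst}). To handle the random levels, we combine it with the
multivariate Mecke formula \cite[Theorem 4.4]{lp}. This formula states that,
for a Poisson process $\Pi$ with finite intensity $\nu$ and a measurable
$\varphi\geq0$,
\[\E\sum_{\omega_0,\dots,\omega_{n-1}\in\Pi\ {\rm distinct}}\varphi(\omega,\Pi)
=\int\E\Big[\varphi\Big(\omega,\Pi+\sum_p\delta_{\omega_p}\Big)\Big]\,
\nu^{\otimes n}(d\omega).\]

Let $\Pi$ be a Poisson process of seeds, with intensity $\nu$ equal to $N$
times the law of a seed. We grow all the families together. If generation $p$
has exactly $N$ particles in total, we take for $\theta_p$ the pair (score,
mark) of its $(m+1)$-th largest particle, the pivot. Otherwise we stop.
\medskip

Given the past, the $m$ survivors have independent Poisson$(\rho)$ numbers of
children. Their total is Poisson$(N)$, whatever the past. Given that the
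total is $N$, these numbers are multinomial with equal probabilities. Hence
the event ${\cal E}$ that generations $0,\dots,n$ all have $N$ particles has
probability $c_N^{n+1}$. Given ${\cal E}$, the particles and their genealogy
have the same law as in Section \ref{s22}, up to labelling. The left-hand
side in Proposition \ref{mecke} is thus
$c_N^{-(n+1)}\E[\Psi\un_{{\cal G}\cap{\cal E}}]$, computed in the Poisson
model.
\medskip

A \emph{skeleton} is a sequence $(\omega_p,e_p)_{0\leq p<n}$, where
$\omega_p$ is a seed and $e_p$ is a vertex of depth $p$ in its tree $\tau_p$.
We require, recursively, that $e_p$ be a particle when $\omega_p$ is grown
with $\theta_0,\dots,\theta_{p-1}$, and we define $\theta_p$ as its pair
(score, mark).
\medskip

Take a skeleton made of distinct seeds of $\Pi$, and grow all the seeds of
$\Pi$ with its thresholds. By induction on the generation, the vectors $V$
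add up to $v_N$ if and only if ${\cal E}$ occurs and $e_0,\dots,e_{n-1}$ are
the pivots. So exactly one skeleton has this property when ${\cal E}$ occurs
with pivots in distinct families, and none has it otherwise.
\medskip

We sum over skeletons and apply the Mecke formula. This gives
\[\E[\Psi\un_{{\cal G}\cap{\cal E}}]=\int\un_{t\in{\cal K}_N}\,
\E\big[\Psi(t,{\bf Y}+Y',{\bf R}+R')\un_{{\bf V}+V'=v_N}\big]\,d\mathfrak m.\]
Here $\mathfrak m$ is the product of $\nu^{\otimes n}$ and of the counting
measure on the vertices $e_p$, restricted to skeletons. The vector $t$ is
defined by $u_p(t)=\bar F(\ell_p)$, where $\ell_p$ is the level of
$\theta_p$. The triple $(V',Y',R')$ is the contribution of the $n$ families
of the skeleton. The triple $({\bf V},{\bf Y},{\bf R})$ is that of an
independent copy of $\Pi$, grown with the same thresholds, which are now
deterministic. The bounds on $(V',Y',R')$ hold with $\kappa=\sum_p|\tau_p|$.
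\medskip

It remains to identify the image of $\mathfrak m$ under
$(t,\tau_0,\dots,\tau_{n-1})$. Fix $(\omega_q,e_q)_{q<p}$, the tree $\tau_p$
and the vertex $e_p$. On the event that $e_p$ is a particle, its position has
the sub-probability law
\[\eta Q_{1,\ell_0}\cdots Q_{p,\ell_{p-1}}=G_{\ell_{p-1}}\,\eta,\]
which depends neither on $\tau_p$ nor on $e_p$. Therefore
$u_p=\bar F(\ell_p)$ is distributed according to Lebesgue measure on
$(0,u_{p-1})$, and $\ell_p=L(u_p)$ almost everywhere.
\medskip

Summing over $e_p$ weights $\tau_p$ by its number of vertices of depth $p$,
which has mean $\rho^p$. Moreover, $N\rho^p\,du_p=\sqrt N\,dt_p$. On
$\{t\in{\cal K}_N\}$, the image of $\mathfrak m$ is thus the product of
$N^{n/2}dt$ and of the laws of $n$ independent size-biased trees. These laws
do not depend on $t$. Each has a density at most $|\tau|$ with respect to the
law of $\tau$, so $\kappa$ has the required moments. Disintegrating
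$\mathfrak m$ with respect to $t$ completes the proof. \fin

\subsection{Proof of Proposition \ref{cov}}

We begin with (\ref{aper}). We group the last two coordinates of $w$ and
treat the others one at a time. It is enough to bound the left-hand side from
below by $ca^2$, where $a$ is the norm of any one of these groups.
\medskip

For the coordinates $D_0$ and $B_0$, the vector $W$ equals the corresponding
basis vector with probability $1-u_0$ and $u_0e^{-\rho}$ respectively. Both
probabilities are at least $c$, and the bound follows.
\medskip

Now let $p\geq1$, and condition on the generations before $p$. The particles
of generation $p$, marked by their descendants, form a Poisson process. The
intensity of their positions is $\rho Z_{p-1}Q_{p,\ell_{p-1}}$. We single out
one class of particles, which is conditionally independent of all the others.
\begin{itemize}
\item For the coordinate $D_p$, we take the particles that do not survive.
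\item For the coordinate $B_p$, we take the survivors that have no child.
\item For the last two coordinates, we take the whole generation $n$.
\end{itemize}
The characteristic functional of a Poisson process gives
$|\E_t[e^{i\langle w,W\rangle}]|\leq\E_t[e^{-\vartheta}]$. In the first two
cases, $\vartheta$ is $1-\cos a$ times the conditional mean size of the
class. By (\ref{mean}), the mean size is $\rho^p(u_{p-1}-u_p)$ or
$\rho^pu_pe^{-\rho}$, so that $\E_t[\vartheta]\geq ca^2$.
\medskip

In the third case,
$\vartheta=\rho Z_{n-1}Q_{n,\ell_{n-1}}(1-\cos(w_d+w_{d+1}f))$. Since
$|w_d+w_{d+1}f|\leq\pi+1<2\pi$, we have
\[\E_t[\vartheta]\geq c\,q,\qquad q=\eta\big(G_{\ell_{n-1}}(w_d+w_{d+1}f)^2\big).\]
By (\ref{gap}), $f$ vanishes on a part of ${\cal A}_{\ell_{n-1}}$ of mass at
least $\delta$, so $q\geq\delta w_d^2$. Also
$\alpha^n\gamma\,w_{d+1}^2\leq w_{d+1}^2\eta(f^2)\leq2q+2w_d^2$. Hence
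$\E_t[\vartheta]\geq ca^2$ again.
\medskip

In all three cases, $\vartheta\leq Ca^2|\tau|$ and $a\leq C$. By the
Cauchy--Schwarz inequality,
\[\E_t[1-\cos\langle w,W\rangle]\geq\E_t[1-e^{-\vartheta}]\geq
\E_t\Big[\frac\vartheta{1+\vartheta}\Big]\geq
\frac{\E_t[\vartheta]^2}{\E_t[\vartheta+\vartheta^2]}\geq ca^2.\]
This proves (\ref{aper}), and the same argument applies under $\P_*$. The
bounds on the eigenvalues follow from $1-\cos x\leq x^2/2$ and
$|W|\leq2|\tau|$.
\medskip

We turn to $\Delta_N$. Set
${\bf Q}_{k,p}=\rho^{p-k}Q_{k+1,\ell_k}\cdots Q_{p,\ell_{p-1}}$. The
conditional expectation of $Z_p(\varphi)$ given generations $0,\dots,k$ is
$Z_k({\bf Q}_{k,p}\varphi)$. The orthogonality of martingale increments, the
covariance formula for Poisson processes and (\ref{mean}) give
\begin{equation}\label{second}
\E_t[Z_p(\varphi)Z_q(\varphi')]=\sum_{k=0}^{p\wedge q}\rho^k\,
\eta\big(G_{\ell_{k-1}}\,({\bf Q}_{k,p}\varphi)\,({\bf Q}_{k,q}\varphi')\big).
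\end{equation}
Every coordinate of $W$ is of the form $Z_p(\varphi)$, with
$\varphi\in\{G_{\ell_p},1-G_{\ell_p},1,f\}$. Let $\varphi^*$ be the same
function with $L_p$ in place of $\ell_p$. The operators $Q_{j,\ell}$ contract
the $L^1(\eta)$ norm, so a telescoping sum gives
\begin{multline*}
\eta\big(|Q_{k+1,\ell_k}\cdots Q_{p,\ell_{p-1}}\varphi-Q_{k+1}\cdots Q_p\varphi^*|\big)\\
\leq\eta(|\varphi-\varphi^*|)+\sum_{j=k+1}^p
\eta\big(|(Q_{j,\ell_{j-1}}-Q_j)Q_{j+1}\cdots Q_p\varphi^*|\big).
\end{multline*}
The functions $Q_{j+1}\cdots Q_p\varphi^*$ are bounded by $1$ and depend
neither on $t$ nor on $N$. Moreover,
\[\eta(|G_{\ell_p}-G_{L_p}|)=|F(\ell_p)-F(L_p)|\leq|t|/\sqrt N+C/N.\]
All the factors in (\ref{second}) are bounded, and
$\rho=\alpha^{-1}+O(1/N)$. Both assertions on $\Delta_N$ follow. \fin

\subsection{Proof of Proposition \ref{llt}}

Let $w=a+ib\in\mathbb C^{d+1}$, with $a/\sqrt N\in[-\pi,\pi]^d\times[-1,1]$
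and $|b|\leq2$. The bracket $\langle\cdot,\cdot\rangle$ is extended
bilinearly. The characteristic function of
$(({\bf V},{\bf Y})-N\E_t[W])/\sqrt N$ at $w$ is $e^{A(w)}$, where
\[A(w)=N\,\E_t\big[e^{i\langle w,W\rangle/\sqrt N}-1-i\langle w,W\rangle/\sqrt N\big].\]
Set $A_0(w)=-\langle w,\Sigma_N(t)w\rangle/2$. Taylor's formula and the
exponential moments of $|\tau|$ give $|A(w)-A_0(w)|\leq C|w|^3/\sqrt N$.
\medskip

With $\beta=\langle b,W\rangle/\sqrt N$, we have
\[{\rm Re}\,A(w)=N\E_t[e^{-\beta}-1+\beta]
-N\E_t\big[e^{-\beta}\big(1-\cos(\langle a,W\rangle/\sqrt N)\big)\big].\]
The first term is at most $C$. For the second one, we use
$e^{-\beta}\geq1-|\beta|$ and (\ref{aper}). This gives
${\rm Re}\,A(w)\leq C-c|a|^2+C|a|^2/\sqrt N$. For large $N$, both
${\rm Re}\,A(w)$ and ${\rm Re}\,A_0(w)$ are thus at most $C-c|a|^2$. Since
$|e^A-e^{A_0}|\leq|A-A_0|\max(|e^A|,|e^{A_0}|)$, we obtain
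\begin{equation}\label{diff}
|e^{A(w)}-e^{A_0(w)}|\leq CN^{-1/2}e^{-c|a|^2}.
\end{equation}

Let $b'\in\R^d$ be a unit vector with $\langle b',z\rangle=-|z|$. By Fourier
inversion on $\mathbb Z^d$, the first term in Proposition \ref{llt} equals
\[(2\pi)^{-d}\int_{[-\pi\sqrt N,\pi\sqrt N]^d}
e^{-i\langle a'+ib',z\rangle}\,e^{A(a'+ib',\,s)}\,da'.\]
The imaginary shift is harmless, since it only multiplies the integrand of
the expectation by a factor equal to $1$ on $\{{\bf V}=v\}$. In the same way,
$\chi(\Sigma_N(t),z,s)$ is the integral over $\R^d$ of the same expression
with $A_0$ in place of $A$. The first exponential has modulus $e^{-|z|}$. On
the cube, we apply (\ref{diff}) with $w=(a'+ib',s)$. Outside the cube, the
Gaussian integral is $O(e^{-|z|-cN-c|s|^2})$. \fin

\subsection{Proof of Proposition \ref{chaos}}\label{s64}

The argument adapts the interaction graphs of Graham and M\'el\'eard
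\cite{gm}. In our case the interaction times are the scores themselves, so
the graph has to be discovered together with the positions.

\paragraph{Construction.}
Each label $i\in\{1,\dots,N\}$ receives an independent \emph{input}. It
consists of an initial position with law $\eta$ and of an infinite i.i.d.\
list of \emph{tickets} $(j,U)$, where $j$ is a uniform label and $U$ is an
independent uniform variable on $[0,1]$. Choose a measurable map
${\sf m}$ such that, for $S(y)>s$, the point ${\sf m}(s,y,U)$ has law
$M_s(y,\cdot)$ and has score greater than $s$.
\medskip

When particle $i$ has to be replaced at level $s$, it reads its unused
tickets in order. It stops at the first ticket $(j,U)$ such that the position
$y$ of $j$ before this iteration satisfies $S(y)>s$, and it moves to
${\sf m}(s,y,U)$. This realizes the algorithm of Section \ref{s23}.
\medskip

One trajectory can be computed without running the whole algorithm. The
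following recursive procedure stores, for each label it has \emph{opened}, an
initial part of its trajectory and the number of its tickets already read.
\begin{quote}
${\sf Find}(i,\ell)$. If $i$ is not open, open it and store its initial
position. While the last stored position of $i$ has a score $s<\ell$, do the
following: read the next ticket $(j,U)$ of $i$, compute
$y={\sf Find}(j,s)$, and store ${\sf m}(s,y,U)$ for $i$ if $S(y)>s$. Finally,
return the first stored position of $i$ with score at least $\ell$.
\end{quote}
Nested calls have strictly decreasing levels. A call on a label that is
itself waiting for an answer therefore returns at once.
\medskip

The \emph{exploration} of $i$ is ${\sf Find}(i,L^\star)$, started with an
empty memory. Let $b=\lceil\log^2N\rceil$, $B=2b+2$ and $K_N=B(B+1)$. If the
exploration asks for more than $K_N$ tickets, we interrupt it and set
$\xi^i=\dagger$. Otherwise $\xi^i$ is the stored trajectory of $i$. In both
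cases, ${\cal O}_i$ denotes the set of opened labels. The construction is
symmetric in the labels, so the $\xi^i$ are exchangeable.
\medskip

The procedure and the algorithm apply the same rule to the same tickets, and
a replacement at level $s$ only uses positions created before level $s$. By
induction on the iterations of the algorithm, a terminating exploration
agrees with the algorithm up to the current level. On $\Omega_N$, every
particle to be replaced thus finds a parent, and is replaced at most $K_N$
times. This proves the second assertion of $(a)$.

\paragraph{Free explorations.}
An exploration is called \emph{free} when every ticket is redirected to a new
label with an independent input. The next lemma uses only the invariance of
the kernels.

\begin{lem}\label{free}
Let $\ell\leq L^\star$. A free call ${\sf Find}(i,\ell)$ on a new label
returns a position in $dx$ after reading exactly $k$ tickets in all with
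probability
\[p_k(\ell,dx)=F(\ell)^k\,G_\ell(x)\,\eta(dx).\]
In particular, it terminates almost surely, its output has law $\pi_\ell$,
and it reads at least $k$ tickets with probability at most $(1-P)^k$. For
$\ell=L^\star$, the trajectory of $i$ has law $\bP$.
\end{lem}

\noindent{\bf Proof}\quad For $s<L^\star$, let $q_k(ds)$ be the probability
that, in a free exploration, $i$ stores a position with score in $ds$ when
exactly $k$ tickets have been read in all. We prove the formula for $p_k$ and
the formula $q_k(ds)=F(s)^kF(ds)$ together. Both are clear for $k=0$. Assume
that they hold for the indices less than $k$. Consider the event that $i$ is
replaced at a level in $ds$ by a position in $dx$, stored when exactly $k$
tickets have been read. The inner call is independent of the past, so this
event has probability
\[\sum_{k_1+k_2=k-1}q_{k_1}(ds)\,\big(p_{k_2}(s,\cdot)M_s\big)(dx)
=kF(s)^{k-1}F(ds)\,\un_{S(x)>s}\,\eta(dx),\]
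by (\ref{inv}). Integrating over $s<S(x)$ gives $q_k$, and integrating over
$s<\ell\leq S(x)$ gives $p_k$. Finally, $\sum_kp_k(\ell,\cdot)=\pi_\ell$ has
mass one. Given the past, a replacement at level $s$ thus has law
$\pi_sM_s=\pi_s$. \fin

\paragraph{Proof of $(a)$.}
In a true exploration, call a ticket a \emph{repeat} if the label it carries
is already open. Given the past, each of the first $K_N$ tickets is a repeat
with probability at most $K_N/N$. Until the first repeat, the exploration can
be coupled with a free one. By Lemma \ref{free}, the law $\bP_N$ of $\xi^1$
satisfies
\begin{equation}\label{tv}
\|\bP_N-\bP\|_{TV}\leq K_N^2/N+(1-P)^{K_N}=\Ot(1/N).
\end{equation}

To obtain $(a)$, we must show that a single repeat does no harm. The
\emph{block} of a ticket consists of this ticket and of all the tickets read
after it, until the call that read it returns. Consider a free block started
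at level $s$. It consists of one ticket, of a free call at level $s$, and of
the tickets needed to bring a $\pi_s$-distributed position past a level at
most $L^\star$. The last number is stochastically smaller than the length of
a whole free exploration, which contains such a phase after passing level
$s$. By Lemma \ref{free}, a free block has at least $B$ tickets with
probability at most $2(1-P)^b$.
\medskip

Given the past, a true block can be coupled with a free one until its first
repeat. Hence, outside an event of probability
\[K_N^4/N^2+2K_N(1-P)^b=\Ot(N^{-2}),\]
there is at most one repeat among the first $K_N$ tickets, and none of their
blocks begins with $B$ tickets that are not repeats.
\medskip

Suppose that these two properties hold. The whole exploration is the block of
its first ticket. So either it reads fewer than $B$ tickets, or a repeat
occurs among the first $B$. Just after this repeat, at most $B+1$ calls are
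pending. The rest of the exploration consists of consecutive blocks, at most
one for each pending call. By induction, each of them starts after at most
$B+B(B-1)=K_N-B$ tickets. It therefore meets no repeat in its first $B$
tickets, and so has fewer than $B$ tickets. The total is at most
$B+(B+1)(B-1)<K_N$. Hence $\P(\xi^i=\dagger)=\Ot(N^{-2})$, and a union bound
gives $(a)$.

\paragraph{Proof of $(b)$ and $(c)$.}
Given a partition of $\{1,\dots,k\}$, its \emph{decoupled model} is the one
in which each class is explored in its own independent copy of all the
inputs. The trivial partition gives the true model. In any of these models,
we join $i$ and $j$, and write $i\sim j$, when
${\cal O}_i\cap{\cal O}_j\neq\emptyset$. We need two facts about this graph.
\medskip

\emph{Fact 1. On the event that no edge joins two different classes,
$(\xi^i,{\cal O}_i)_{i\leq k}$ has the same sub-probability law in the true
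model and in the decoupled model.} Indeed, consider the event that the
explorations of one class open exactly a given set $D$ of labels. This event,
and the outcomes of these explorations on it, depend only on the inputs of
the labels in $D$. Disjoint sets of labels have independent inputs, and it
remains to sum over such sets.
\medskip

\emph{Fact 2. In each model, the graph has at most $k-e$ components with
probability $\Ot(N^{-e})$.} Indeed, run the $k$ explorations in turn. At most
$kK_N$ distinct tickets are read. At its first reading, each of them carries
a uniform label, independent of the past. Call it a \emph{hit} if this label
belongs to $\{1,\dots,k\}$ or was carried by an earlier ticket. The
probability of at least $e$ hits is $\Ot(N^{-e})$. Now start from the $k$
isolated labels, and link the owner of each ticket to the label it carries.
Only a hit can reduce the number of components, and by one at most. Each
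${\cal O}_i$ is connected by these links, so our graph has at least as many
components.
\medskip

Assertion $(b)$ follows from Fact 1 for the partition into singletons, from
Fact 2 with $e=1$, and from (\ref{tv}).
\medskip

For $(c)$, take $k=4$ and split $\E[\Psi]$ according to the partition into
components. By Fact 2, the partitions with at most two classes contribute
$\Ot(N^{-2})$. For the others, we use Fact 1, and we denote by $\E'$ the
expectation in the corresponding decoupled model.
\medskip

By Facts 1 and 2, the partition $\{1,2\},\{3\},\{4\}$ contributes
$\E'[\Psi\un_{1\sim2}]+\Ot(N^{-2})$. In this model, $\xi^3$ is independent of
the other explorations, and the $\bP$-integral of $\Psi$ in its third
variable vanishes. Therefore
\begin{equation}\label{pair}
|\E'[\Psi\un_{1\sim2}]|\leq2\,\|\bP_N-\bP\|_{TV}\;\P'(1\sim2)=\Ot(N^{-2}).
\end{equation}
The other partitions with three classes are treated in the same way.
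\medskip

Finally, two distinct edges leave at most two components. The partition into
singletons thus contributes
\[\E'[\Psi]-\sum_{i<j}\E'[\Psi\un_{i\sim j}]+\Ot(N^{-2}).\]
The first term equals $(\bP_N-\bP)^{\otimes4}(\Psi)$, which is $\Ot(N^{-4})$.
Each term of the sum is bounded as in (\ref{pair}). This proves $(c)$. \fin

\begin{thebibliography}{99}

\bibitem{ab} S.K. Au and J.L. Beck. Estimation of small failure probabilities
in high dimensions by subset simulation. \emph{Probab. Eng. Mech.}, 16, 2001.

\bibitem{bjkt} A. Beskos, A. Jasra, N. Kantas and A. Thi\'ery. On the
convergence of adaptive sequential Monte Carlo methods. \emph{Ann. Appl.
Probab.}, 26, 2016.

\bibitem{bgglr} C.-E. Br\'ehier, M. Gazeau, L. Gouden\`ege, T. Leli\`evre and
M. Rousset. Unbiasedness of some generalized adaptive multilevel splitting
algorithms. \emph{Ann. Appl. Probab.}, 26, 2016.

\bibitem{bgt} C.-E. Br\'ehier, L. Gouden\`ege and L. Tudela. Central limit
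theorem for adaptive multilevel splitting estimators in an idealized setting.
arXiv:1501.01399.

\bibitem{cdfg} F. C\'erou, P. Del Moral, T. Furon and A. Guyader. Sequential
Monte Carlo for rare event estimation. \emph{Stat. Comput.}, 22, 2012.

\bibitem{cdgr} F. C\'erou, B. Delyon, A. Guyader and M. Rousset. On the
asymptotic normality of adaptive multilevel splitting. \emph{SIAM/ASA J.
Uncertain. Quantif.}, 7, 2019. arXiv:1804.08494.

\bibitem{cg} F. C\'erou and A. Guyader. Fluctuation analysis of adaptive
multilevel splitting. \emph{Ann. Appl. Probab.}, 26, 2016. arXiv:1408.6366.

\bibitem{cl} H.P. Chan and T.L. Lai. A general theory of particle filters in
hidden Markov models and some applications. \emph{Ann. Statist.}, 41, 2013.

\bibitem{cr} N. Chopin and C.P. Robert. Properties of nested sampling.
\emph{Biometrika}, 97, 2010.

\bibitem{dt} P. Del Moral and S. Tindel. A Berry--Esseen theorem for
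Feynman--Kac and interacting particle models. \emph{Ann. Appl. Probab.}, 15,
2005.

\bibitem{dg} Q. Du and A. Guyader. Variance estimation in adaptive sequential
Monte Carlo. \emph{Ann. Appl. Probab.}, 31, 2021. arXiv:1909.13602.

\bibitem{feller} W. Feller. \emph{An Introduction to Probability Theory and
Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{gm} C. Graham and S. M\'el\'eard. Stochastic particle approximations
for generalized Boltzmann models and convergence estimates. \emph{Ann.
Probab.}, 25, 1997.

\bibitem{ghm} A. Guyader, N. Hengartner and E. Matzner-L\o ber. Simulation
and estimation of extreme quantiles and extreme probabilities. \emph{Appl.
Math. Optim.}, 64, 2011.

\bibitem{hh} P. Hall and C.C. Heyde. \emph{Martingale Limit Theory and Its
Application}. Academic Press, 1980.

\bibitem{holst} L. Holst. Two conditional limit theorems with applications.
\emph{Ann. Statist.}, 7, 1979.

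\bibitem{kahn} H. Kahn and T.E. Harris. Estimation of particle transmission
by random sampling. \emph{Natl. Bur. Stand. Appl. Math. Ser.}, 12, 1951.

\bibitem{lp} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{lw} A. Lee and N. Whiteley. Variance estimation in the particle
filter. \emph{Biometrika}, 105, 2018.

\bibitem{salomone} R. Salomone, L.F. South, C. Drovandi, D.P. Kroese and
A.M. Johansen. Unbiased and consistent nested sampling via sequential Monte
Carlo. \emph{J. R. Stat. Soc. Ser. B}, 87, 2025. arXiv:1805.03924.

\bibitem{skilling} J. Skilling. Nested sampling for general Bayesian
computation. \emph{Bayesian Anal.}, 1, 2006.

\end{thebibliography}
\end{document}
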